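\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amscd,enumerate}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pic}{\mathrm{Pic}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm-non}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Frobenius-destabilized bundles in characteristic 3]{MAXIMALLY FROBENIUS-DESTABILIZED VECTOR BUNDLES IN CHARACTERISTIC 3: A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Zhao showed that a curve of genus $g\ge 2$ in characteristic $3$ carries exactly $2^{2g}$ maximally Frobenius-destabilized vector bundles of rank $2$ with trivial determinant, and characterized them by their symmetric squares. We give a short, self-contained proof. One degree count identifies the symmetric square of such a bundle, and the snake lemma then identifies the bundle itself.
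\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a smooth projective curve of genus $g\ge 2$ over an algebraically closed field $k$ of characteristic $p>0$, and let $F:Y\rightarrow X$ be the relative Frobenius morphism. A stable vector bundle over $X$ may have unstable pullback to $Y$. The extreme case is that of a rank-$r$ bundle $E$ such that
\begin{enumerate}
\item[($*$)] $F^*E$ has an increasing filtration whose successive quotients $L_1,\dots,L_r$ are line bundles, with the degree dropping by $2g-2$ from each to the next.
\end{enumerate}
This filtration is then the Harder-Narasimhan filtration. Following Y.~Zhao \cite{Zhao}, we call $E$ \emph{maximally Frobenius-destabilized} if it is stable and satisfies ($*$). Our purpose is to give a simpler proof of the main theorem of that paper \cite[Thms.~3.10 and 3.11]{Zhao}:

\begin{thm-non}[Thms.~\ref{thm-count} and \ref{thm-sym}]
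Suppose $p=3$.
\begin{enumerate}[(i)]
\item Maximally Frobenius-destabilized bundles of rank $2$ exist over $X$, and any two differ by a line bundle twist.
\item Exactly $2^{2g}$ of them have trivial determinant, and $\Pic(X)[2]$ permutes these simply transitively.
\item A rank-$2$ bundle $E$ is maximally Frobenius-destabilized if and only if $S^2(E)\cong F_*A$ for some line bundle $A$. When $\det(E)$ is trivial, this is also equivalent to $S^2(E)\cong F_*T_Y$, where $T_Y$ is the tangent sheaf.
\end{enumerate}
\end{thm-non}

\noindent
The proof rests on one map. Let $L$ be the destabilizing quotient of $F^*E$. Stability makes $E$ a subsheaf of $F_*L$, and multiplying sections gives
$$
m:S^2(E)\rightarrow F_*(L^2).
$$
This map is injective because a cubic field extension contains no quadratic one, and ($*$) says exactly that its source and target have the same degree. So $m$ is an isomorphism. The snake lemma turns this into the statement that $E$ is a twist of $B=F_*\OO_Y/\OO_X$.

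In \cite{Zhao}, the symmetric square is identified using the stability of Frobenius pushforwards and the Ilangovan-Mehta-Parameswaran theorem on tensor products. The bundle $E$ is then recovered from a quadratic form on $F_*T_Y$, by means of relative duality, the isomorphism $\mathrm{SO}_3\cong\mathrm{PGL}_2$, and Tsen's theorem. A second known route passes through dormant opers, which correspond to these bundles under Cartier descent (cf.~K.~Joshi and C.~Pauly \cite{JP}); their study in rank $2$ goes back to S.~Mochizuki \cite{Moc}. Y.~Hoshi proved that there is a single equivalence class of dormant opers of rank $p-1$, and described it in terms of $B$; see \cite{Hos15} for $p=3$ and \cite{Hos19} in general. Y.~Wakabayashi \cite[Thm.~B]{Wak} extended this to pointed stable curves. These results cover all $p$, and are the closest to ours. The argument below is special to $p=3$, but it needs no connections, $p$-curvature, Cartier descent, duality, or prior stability theorems. It also obtains the classification and the symmetric square from the same map.

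Several ingredients are borrowed. The adjoint map $E\rightarrow F_*L$ is used by K.~Joshi \emph{et al.}~\cite{JRXY} and by H.~Lange and C.~Pauly \cite{LanP}. The bundle $B$ is the sheaf of locally exact differentials studied by M.~Raynaud \cite{Ray}. Joshi \cite{Jos} proved that it is stable, and its $16$ twists with trivial determinant for $p=3$, $g=2$ appear in the work of Y.~Laszlo and C.~Pauly \cite[\S6]{LasP}. Finally, the passage from $m$ to $B$ is an elementary form of a fact about triple covers (cf.~\cite{Mir,CE}): a $\mathbb{P}^1$-bundle containing the cover is determined by the Tschirnhausen module, which here is $B$. We prove what we use of all of these.

The trichotomy for bundles with property ($*$), on which the proof in \cite{Zhao} depends, plays no role in ours. We include a brief proof of it in the last section as a complement.

\section{Preliminaries}

We write $\mu(E)$ for the slope of $E$, and $L^n$ for the tensor powers of a line bundle. The curve $Y$ has genus $g$. It is isomorphic to $X$ as an abstract scheme, in such a way that $F$ becomes the absolute Frobenius morphism. In particular, for a line bundle $M$ over $X$, the pullback $F^*M$ is trivial if and only if $M^p$ is.

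The morphism $F$ is finite and flat of degree $p$. If $t$ is a local coordinate on $Y$, then $1,t,\dots,t^{p-1}$ is a local basis of $F_*\OO_Y$. The differential $d:F_*\OO_Y\rightarrow F_*\Omega_Y$ is $\OO_X$-linear, with kernel $\OO_X$.

For a vector bundle $E$ over $X$ and a line bundle $A$ over $Y$, we have
\begin{equation}
\label{eq-deg}
\deg(F^*E)=p\deg(E),\qquad \deg(F_*A)=\deg(A)+(p-1)(g-1).
\end{equation}
The second formula is Riemann-Roch applied to $\chi(F_*A)=\chi(A)$.

Lastly, for $p\neq2$, multiplication by $2$ on $\Pic^0(X)$ is surjective with kernel of order $2^{2g}$ \cite[\S6]{Mum}. Hence a line bundle of even degree has exactly $2^{2g}$ square roots.

\section{Maximally Frobenius-destabilized vector bundles}

Let $E$ be a rank-$2$ vector bundle over $X$, and consider an exact sequence
\begin{equation}
\label{eq-seq}
0\rightarrow N\rightarrow F^*E\xrightarrow{\ \pi\ } L\rightarrow 0
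\end{equation}
where $N$ and $L$ are line bundles. It determines two maps: the adjoint $u:E\rightarrow F_*L$ of $\pi$, and
$$
m:S^2(E)\rightarrow F_*(L^2),\qquad ab\mapsto u(a)u(b).
$$
Property ($*$) asks for a sequence \eqref{eq-seq} with
\begin{equation}
\label{eq-gap}
\deg(N)-\deg(L)=2g-2.
\end{equation}
In that case $N$ is the only line subbundle of $F^*E$ of degree greater than $\deg(L)$, so $L$ is determined by $E$. Twisting $E$ by a line bundle $M$ preserves both stability and ($*$), and replaces $L$ by $L\otimes F^*M$.

\begin{lem}
\label{lem-stable}
Assume \eqref{eq-gap}. If $u$ is injective, then $E$ is stable. Otherwise $E$ is not semistable.
\end{lem}
\begin{proof}
We have $\deg(L)<p\mu(E)<\deg(N)$. Suppose $u$ is injective, and let $M\subset E$ be a line subbundle. By adjunction $F^*M\rightarrow L$ is nonzero, so $p\deg(M)\le\deg(L)<p\mu(E)$.

Suppose $u$ is not injective. Since $u\neq0$ and $F_*L$ is torsion-free, $M=\ker(u)$ is a line subbundle of $E$. The subbundle $F^*M$ lies in $N$, hence equals $N$. Thus $p\deg(M)=\deg(N)>p\mu(E)$.
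\end{proof}

\section{The characteristic-$3$ case}

Throughout this section $p=3$. The sheaf $B=F_*\OO_Y/\OO_X$ is then a vector bundle of rank $2$, with local basis $t,t^2$. By \eqref{eq-deg}, its degree is $2g-2$.

\begin{lem}
\label{lem-exist}
The bundle $B$ is maximally Frobenius-destabilized, with $L=\Omega_Y$.
\end{lem}
\begin{proof}
The differential induces an injection $u:B\rightarrow F_*\Omega_Y$. Its adjoint $F^*B\rightarrow\Omega_Y$ is surjective, since $dt$ generates $\Omega_Y$ locally. The kernel has degree $3(2g-2)-(2g-2)=2(2g-2)$. So \eqref{eq-gap} holds, and Lem.~\ref{lem-stable} applies.
\end{proof}

For any sequence \eqref{eq-seq} we have $\deg S^2(E)=3\deg(E)=\deg(N)+\deg(L)$, while $\deg F_*(L^2)=2\deg(L)+2g-2$. Therefore
\begin{equation}
\label{eq-same-deg}
\text{\eqref{eq-gap} holds}\quad\Longleftrightarrow\quad\deg S^2(E)=\deg F_*(L^2).
\end{equation}

\begin{prop}
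\label{prop-key}
Let $E$ be maximally Frobenius-destabilized of rank $2$. Then $m:S^2(E)\rightarrow F_*(L^2)$ is an isomorphism, and $E$ is a twist of $B$ by a line bundle.
\end{prop}
\begin{proof}
Let $a,b$ be a basis of the generic fiber of $E$. By Lem.~\ref{lem-stable} the map $u$ is injective, so $f=u(b)/u(a)\in k(Y)$ does not lie in $k(X)$. As $[k(Y):k(X)]=3$, the elements $1,f,f^2$ are linearly independent over $k(X)$. Up to the common factor $u(a)^2$, they are the images of $a^2,ab,b^2$ under $m$. Thus $m$ is an injection between bundles of rank $3$. Their degrees agree by \eqref{eq-same-deg}, so $m$ is an isomorphism.

Next, the surjection $\pi$ has a Koszul sequence
$$
0\rightarrow\det(F^*E)\rightarrow F^*E\otimes L\xrightarrow{\pi\otimes1}L^2\rightarrow0,
$$
whose first map is $x\wedge y\mapsto x\otimes\pi(y)-y\otimes\pi(x)$. Its exactness is clear in a local basis $x,y$ with $\pi(x)=0$. Applying the exact functor $F_*$ and the projection formula gives the bottom row of the diagram
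$$
\begin{CD}
0 @>>> \det(E) @>>> E\otimes E @>>> S^2(E) @>>> 0\\
@. @VVV @VV{1\otimes u}V @VV{m}V @.\\
0 @>>> \det(E)\otimes F_*\OO_Y @>>> E\otimes F_*L @>>> F_*(L^2) @>>> 0.
\end{CD}
$$
The top row is the usual exact sequence, with first map $x\wedge y\mapsto x\otimes y-y\otimes x$, and the left vertical map comes from $\OO_X\subset F_*\OO_Y$. Both squares commute by the formulas for the maps. Since $m$ is an isomorphism, the snake lemma gives
$$
\det(E)\otimes B\cong E\otimes Q,\qquad\text{where } Q=\mathrm{coker}(u).
$$
Locally, this says that $Q\oplus Q$ is free of rank $2$. Hence $Q$ is a line bundle, and $E\cong B\otimes\det(E)\otimes Q^{-1}$.
\end{proof}

We can now count.

\begin{thm}
\label{thm-count}
The map $M\mapsto B\otimes M$ is a bijection from $\Pic(X)$ onto the set of isomorphism classes of maximally Frobenius-destabilized bundles of rank $2$. Exactly $2^{2g}$ of these have trivial determinant, and $\Pic(X)[2]$ permutes them simply transitively.
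\end{thm}
\begin{proof}
The map is well defined by Lem.~\ref{lem-exist}, and surjective by Prop.~\ref{prop-key}. For injectivity, it suffices to show that $B\otimes M\cong B$ forces $M$ to be trivial. Comparing determinants gives $M^2\cong\OO_X$. Comparing the quotients $L$ gives $\Omega_Y\otimes F^*M\cong\Omega_Y$, whence $M^3\cong\OO_X$. So $M\cong\OO_X$.

Finally, $B\otimes M$ has trivial determinant if and only if $M^2\cong\det(B)^{-1}$. Since $\deg(B)$ is even, there are $2^{2g}$ such $M$, and they form a coset of $\Pic(X)[2]$.
\end{proof}

It remains to characterize these bundles by their symmetric squares.

\begin{thm}
\label{thm-sym}
For a rank-$2$ vector bundle $E$ over $X$, the following are equivalent:
\begin{enumerate}[(i)]
\item $E$ is maximally Frobenius-destabilized;
\item $S^2(E)\cong F_*T_Y\otimes\det(E)$;
\item $S^2(E)\cong F_*A$ for some line bundle $A$ over $Y$.
\end{enumerate}
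In particular, when $\det(E)$ is trivial, (i) is equivalent to $S^2(E)\cong F_*T_Y$.
\end{thm}
\begin{proof}
(i)$\implies$(ii). If $e$ is a local generator of $L$, the Wronskian
$$
(\alpha e,\beta e)\mapsto e^2\otimes(\alpha\,d\beta-\beta\,d\alpha)
$$
is alternating, $\OO_X$-bilinear, and independent of $e$. Composing with $u$ and using adjunction, we get a map $F^*\det(E)\rightarrow L^2\otimes\Omega_Y$. It is nonzero: in the notation of the proof of Prop.~\ref{prop-key}, it sends $a\wedge b$ to $u(a)^2\otimes df$, and $f\notin k(X)$. The two line bundles have the same degree by \eqref{eq-gap}, so $L^2\cong T_Y\otimes F^*\det(E)$. Now Prop.~\ref{prop-key} and the projection formula give (ii).

(ii)$\implies$(iii). Take $A=T_Y\otimes F^*\det(E)$.

(iii)$\implies$(i). Let $\varphi:S^2(E)\rightarrow F_*A$ be an isomorphism. Its adjoint $q:S^2(F^*E)\rightarrow A$ is surjective, because $F^*F_*A\rightarrow A$ is. View $q$ as an $A$-valued symmetric bilinear form on $F^*E$. Its determinant is a map $\det(F^*E)^2\rightarrow A^2$. This map vanishes, since \eqref{eq-deg} gives
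$$
\deg(A)=3\deg(E)-(2g-2)<\deg(F^*E).
$$
So $q$ has rank exactly $1$ on every fiber, and its radical is a line subbundle $N\subset F^*E$. Put $L=F^*E/N$. Then $q$ induces an isomorphism $L^2\cong A$, under which $\varphi$ becomes the map $m$. Hence \eqref{eq-gap} holds by \eqref{eq-same-deg}. Moreover $u$ is injective, since $u(a)=0$ implies $m(a^2)=0$. By Lem.~\ref{lem-stable}, $E$ is stable.
\end{proof}

\begin{rem}
The characterization by $S^2(E)\cong F_*T_Y$, here and in \cite[Thm.~3.10]{Zhao}, must be read among bundles with trivial determinant. Indeed, suppose $X$ carries a line bundle $M$ of order $3$. Then $F_*T_Y\otimes M^2\cong F_*T_Y$ by the projection formula. So twisting $E$ by $M$ preserves the isomorphism but changes $\det(E)$.
\end{rem}

\section{A complement: bundles of arbitrary rank}

We return to arbitrary $p$ and prove the trichotomy of \cite[\S2]{Zhao}. Nothing above depends on this section. The argument extends Lem.~\ref{lem-stable}, and is close in spirit to \cite{JP}. For a line bundle $L$ over $Y$ and an integer $s\ge1$, put
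$$
\delta(s)=s\deg(L)+s(s-1)(g-1).
$$
Then $\delta(s)/s$ is strictly increasing in $s$, and $\delta(p)=p\deg(F_*L)$. The following inequality is due to X.~Sun (cf.~\cite[Cor.~2.4]{Sun}).

\begin{lem}
\label{lem-wronskian}
Every subsheaf $G\subset F_*L$ of rank $s\ge1$ satisfies $p\deg(G)\le\delta(s)$. If equality holds, then $G$ is stable.
\end{lem}
\begin{proof}
The Wronskian
$$
\alpha_1e\wedge\dots\wedge\alpha_se\mapsto\det\left(\frac{d^{\,i-1}\alpha_j}{dt^{\,i-1}}\right)e^s\otimes(dt)^{s(s-1)/2}
$$
is independent of the generator $e$ and the coordinate $t$, by the product and chain rules. It defines a map $F^*\det(G)\rightarrow L^s\otimes\Omega_Y^{s(s-1)/2}$, whose target has degree $\delta(s)$. Elements of a differential field that are linearly independent over its constants have nonzero Wronskian \cite[Thm.~3.7]{Kap}. The constants of $d/dt$ on $k(Y)$ are $k(X)$, so the map is nonzero. This proves the inequality. Applying it to the subsheaves of $G$ of smaller rank gives the second claim.
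\end{proof}

\begin{prop}
Let $E$ be a rank-$r$ vector bundle with property ($*$).
\begin{enumerate}[(i)]
\item If $r<p$ and $p\nmid g-1$, then $E$ is stable.
\item If $r>p$, then $E$ is not semistable.
\item If $r=p$, then $E$ is stable exactly when $E\cong F_*A$ for some line bundle $A$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $L=L_r$. For $s\le r$, the number $\delta(s)$ is the sum of the $s$ smallest degrees $\deg(L_i)$. In particular $p\deg(E)=\delta(r)$. Let $G$ be the image of the adjoint map $E\rightarrow F_*L$, and let $s$ be its rank, so that $1\le s\le\min(r,p)$. The quotient $F^*G$ of $F^*E$ inherits a filtration whose graded pieces are $s$ of the $L_i$ together with torsion sheaves. Hence $p\deg(G)\ge\delta(s)$. By Lem.~\ref{lem-wronskian}, equality holds and $G$ is stable.

If $s=r$, then $E\cong G$ is stable. If $s<r$, then $\mu(G)<\mu(E)$, so $E$ is not semistable. This proves (ii). It also proves (i), because $p$ divides
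$$
s\delta(r)-r\delta(s)=rs(r-s)(g-1),
$$
which forces $s=r$ under the hypotheses of (i). If $r=p$ and $E$ is stable, then $E\cong G\subset F_*L$, and the last two sheaves have equal rank and degree. So $E\cong F_*L$. Conversely, $F_*A$ is stable by the equality case of Lem.~\ref{lem-wronskian}, applied to $A$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CE}
G.~Casnati and T.~Ekedahl, Covers of algebraic varieties I. A general structure theorem, covers of degree 3, 4 and Enriques surfaces, \emph{J.~Algebraic Geom.} 5 (1996): 439-460.

\bibitem{Hos15}
Y.~Hoshi, Nilpotent admissible indigenous bundles via Cartier operators in characteristic three, \emph{Kodai Math.~J.} 38 (2015): 690-731.

\bibitem{Hos19}
Y.~Hoshi, A note on dormant opers of rank $p-1$ in characteristic $p$, \emph{Nagoya Math.~J.} 235 (2019): 115-126.

\bibitem{Jos}
K.~Joshi, Stability and locally exact differentials on a curve, \emph{C.~R.~Math.~Acad.~Sci.~Paris} 338 (2004): 869-872.

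\bibitem{JP}
K.~Joshi and C.~Pauly, Hitchin-Mochizuki morphism, opers and Frobenius-destabilized vector bundles over curves, \emph{Adv.~Math.} 274 (2015): 39-75.

\bibitem{JRXY}
K.~Joshi, S.~Ramanan, E.~Z.~Xia and J.-K.~Yu, On vector bundles destabilized by Frobenius pull-back, \emph{Compos.~Math.} 142 (2006): 616-630.

\bibitem{Kap}
I.~Kaplansky, \emph{An introduction to differential algebra} (Hermann, 1957).

\bibitem{LanP}
H.~Lange and C.~Pauly, On Frobenius-destabilized rank-2 vector bundles over curves, \emph{Comment.~Math.~Helv.} 83 (2008): 179-209.

\bibitem{LasP}
Y.~Laszlo and C.~Pauly, The Frobenius map, rank 2 vector bundles and Kummer's quartic surface in characteristic 2 and 3, \emph{Adv.~Math.} 185 (2004): 246-269.

\bibitem{Mir}
R.~Miranda, Triple covers in algebraic geometry, \emph{Amer.~J.~Math.} 107 (1985): 1123-1158.

\bibitem{Moc}
S.~Mochizuki, \emph{Foundations of $p$-adic Teichm\"{u}ller theory} (American Mathematical Society, 1999).

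\bibitem{Mum}
D.~Mumford, \emph{Abelian varieties} (Oxford University Press, 1970).

\bibitem{Ray}
M.~Raynaud, Sections des fibr\'{e}s vectoriels sur une courbe, \emph{Bull.~Soc.~Math.~France} 110 (1982): 103-125.

\bibitem{Sun}
X.~Sun, Stability of sheaves of locally closed and exact forms (2009), arXiv:0905.2011.

\bibitem{Wak}
Y.~Wakabayashi, Duality for dormant opers, \emph{J.~Math.~Sci.~Univ.~Tokyo} 24 (2017): 271-320.

\bibitem{Zhao}
Y.~Zhao, Maximally Frobenius-destabilized vector bundles over smooth algebraic curves (2014), arXiv:1408.5117.

\end{thebibliography}
\end{document}
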